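\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\begin{document}

\title{Near-Surface Order at the Ordinary Transition:
Proof and Limits of the Growth Law in Planar Potts Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the order parameter induced by a surface field $h$ at
the free edge of the critical $q$-state Potts model on the square lattice, for
every real $1\le q<4$. One formula gives the profile $m(z)$, up to constant
factors, for all $h$ and all distances $z$ from the edge. For $q>2$ it proves
the near-surface law $m\sim h\,z^{1-\eta_\perp}$ predicted by Ritschel and
Czerner, and we identify the amplitude and bound the error. With three states,
$m=h\,z^{1/5+o(1)}$ up to $z=h^{-3+o(1)}$. For $q<2$ that law is false and a
nonlinear one takes its place, while for $q>q_0\simeq3.83$ the order does not
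grow at all. We also prove that truncated correlations keep their zero-field
values well inside the crossover length.
\end{abstract}
\pacs{05.50.+q, 68.35.Rh, 75.40.Cx}
\maketitle

The semi-infinite Potts model is the simplest setting in which surface critical
behavior can be followed through a whole family of universality classes. Spins
$s_x\in\{1,\dots,q\}$ occupy the sites $x=(u,z)$ of the square lattice with
$z\ge1$, and the row $z=1$ is the surface. The Boltzmann weight is
\begin{equation}
\exp\Big[K\sum_{\langle xy\rangle}\delta_{s_x,s_y}
+h\sum_{x\ {\rm in\ the\ surface}}\delta_{s_x,1}\Big],
\end{equation}
where $K=\ln(1+\sqrt q)$ is the bulk critical coupling. The order parameter is
$m(z)=\langle\sigma_x\rangle$ with $\sigma_x=(q\delta_{s_x,1}-1)/(q-1)$. The
limits $h=0$ and $h=\infty$ correspond to the ordinary and the normal transition
\cite{diehl}.

Ritschel and Czerner \cite{rc} argued that a weak field at an ordinary surface
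produces the profile
\begin{equation}\label{law}
m(z)\sim h\,z^{\kappa},\qquad \kappa=1-\eta_\perp ,
\end{equation}
up to a length set by $h$, and the decay of the normal transition beyond it.
Here $\eta_\perp$ is the anomalous dimension of correlations perpendicular to
the surface. They also argued that correlations within this length remain those
of the ordinary transition, which would explain the coexistence of surface order
and ordinary exponents seen in Fe$_3$Al \cite{mail}. Their derivation assumes
scaling and a linear response of the surface, and it was checked to one loop in
$4-\epsilon$ dimensions.

Further support came from renormalization-group calculations \cite{ciach} and
from simulations of the three-dimensional Ising model \cite{cr3}. For the planar
Ising model, which reduces to free fermions, the profile is known exactly
\cite{bariev,cz}, and (\ref{law}) acquires a logarithm \cite{cr2}. For other
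values of $q$, conformal field theory predicts the exponents \cite{cardy} and
the flow between boundary conditions \cite{aos}. Rigorous scaling relations are
available for a \emph{bulk} field \cite{dm}, and the reweighting of clusters by
such a field has been used to study the planar Ising model \cite{cjn}. We know
of no proof of the crossover in a surface field for $q\ne2$.

Below we give such a proof for all $1\le q<4$, with neither scaling nor linear
response assumed. It also decides when (\ref{law}) is true.

We use the random-cluster representation \cite{grimmett}, in which every surface
site is joined to an extra ghost site. A bond configuration has a weight $\sqrt
q$ per open lattice bond, $e^h-1$ per open ghost bond, and $q$ per connected
component not containing the ghost. Call this measure $P_h$, and let $\phi=P_0$.
The word ``cluster'' and the symbol $\lr$ refer to lattice bonds only, and $C_x$
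is the cluster of $x$. A cluster and its sites are \emph{pinned} if one of its
ghost bonds is open. Then $m(z)=P_h(x\text{ pinned})$, and the truncated
correlation function $G_h(x,y)=(q-1)\langle\sigma_x;\sigma_y\rangle$ is
\begin{equation}\label{G}
G_h(x,y)=P_h(x\lr y,\ x\text{ not pinned})
+(q-1)\,{\rm Cov}_h(x\text{ pinned},\,y\text{ pinned}).
\end{equation}
In particular $G_0(x,y)=\phi(x\lr y)$. These expressions define $m$ and $G_h$
for all real $q\ge1$. The half-plane is understood as the limit of large boxes
with free boundaries, which exists by monotonicity.

Let $B_R=\{|u|\le R,\ z\le R\}$, and let its \emph{rim} $W_R$ consist of its top
and its two vertical sides. The results involve two zero-field probabilities.
The first is $b(R)=\phi((0,1)\lr W_R)$. The second, $\pi(R)$, is the probability
that a site of the full plane is connected to distance $R$. Put
\begin{equation}
a(z)=\frac{\pi(z)}{b(z)},\qquad S(R)=\sum_{r=1}^Rb(r),\qquad
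\chi_R(z)=\sum_{|u|\le R}G_0\big((0,z),(u,1)\big).
\end{equation}
The crossover length $\ell$ is the largest integer $\ell\ge0$ with
$hS(\ell)\le\varepsilon$, where $\varepsilon>0$ depends only on $q$ and is fixed
below. We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the field and
of all lengths, and $f\asymp g$ if also $g\lesssim f$.

Our main result is that, for $1\le q<4$, all $h>0$ and all $z\ge1$,
\begin{equation}\label{main}
m(z)\asymp
\begin{cases}
\displaystyle h\,a(z)\sum_{r=z}^{\ell}b(r)^2 & \text{for } z\le\ell/4,\\[3mm]
\pi(z) & \text{for } z>\ell/4 .
\end{cases}
\end{equation}
In the first range we prove in addition that
\begin{equation}\label{sharp}
\Big|\,m(z)-\frac hq\,\chi_\ell(z)\Big|
\lesssim h^2a(z)\sum_{r=z}^{\ell}r\,b(r)^3 .
\end{equation}
For the correlation function we prove
\begin{equation}\label{corr}
\Big|\frac{G_h(x,y)}{G_0(x,y)}-1\Big|\lesssim\frac{m(n)}{\pi(n)}
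\qquad\text{for } x,y\in B_n,\quad n\le\ell/4 .
\end{equation}

To turn these statements into power laws, write $\sqrt q=-2\cos\pi g$ with
$2/3\le g<1$, and set
\begin{equation}
x_s=2g-1,\qquad x_b=1-\frac g2-\frac3{8g}.
\end{equation}
The recent proof of conformal invariance \cite{fk} implies, as we show at the
end, that for every $\delta>0$ and all $r\le R$
\begin{equation}\label{exps}
\Big(\frac rR\Big)^{x_s+\delta}\lesssim\frac{b(R)}{b(r)}
\lesssim\Big(\frac rR\Big)^{x_s-\delta},\qquad
\Big(\frac rR\Big)^{x_b+\delta}\lesssim\frac{\pi(R)}{\pi(r)}
\lesssim\Big(\frac rR\Big)^{x_b-\delta},
\end{equation}
with constants that may depend on $\delta$. Equations
(\ref{main})--(\ref{corr}) do not depend on that work.

It follows that $\ell=h^{-1/(1-x_s)+o(1)}$ and $h\ell b(\ell)\asymp1$ for small
$h$. The sum in (\ref{main}) is dominated by its lower end if $x_s>1/2$, that is
for $q>2$, and by its upper end for $q<2$. At $q=2$ one has
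$b(r)\asymp r^{-1/2}$ and $\pi(r)\asymp r^{-1/8}$ \cite{dhn}. Hence, for
$z\le\ell/4$,
\begin{equation}\label{three}
m(z)\asymp
\begin{cases}
h\,z\,\pi(z)\,b(z)=h\,z^{\kappa+o(1)} & \text{for } 2<q<4,\\
h\,z^{3/8}\ln(\ell/z) & \text{for } q=2,\\
b(\ell)\,a(z)=h^{x_s/(1-x_s)+o(1)}\,z^{x_s-x_b+o(1)} & \text{for } 1\le q<2,
\end{cases}
\end{equation}
where $\kappa=1-x_s-x_b$. Since $\eta_\perp=x_s+x_b$ by (\ref{two}) below, the
first line is the law (\ref{law}). In this case $\chi_\infty(z)$ is finite, and
(\ref{sharp}) and (\ref{exps}) also give the amplitude:
\begin{equation}\label{amp}
m(z)=\frac hq\,\chi_\infty(z)\Big[1+O\big((z/\ell)^{\omega-\delta}\big)\Big],
\qquad\omega=\min(2x_s-1,\,1-x_s).
\end{equation}
The second line of (\ref{three}) is the known Ising behavior. The third shows
that (\ref{law}) fails for $q<2$, in its dependence on both $h$ and $z$. There
the singular part of the surface magnetization, familiar from scaling theory
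\cite{bray}, outweighs the linear part.

Equation (\ref{main}) has a simple interpretation. The cluster of a site at
depth $z$ reaches a size $r>z$ with probability of order $a(z)b(r)$. It then
contains about $rb(r)$ surface sites, each of which pins it with probability of
order $h$. Adding the scales $r=z,2z,4z,\dots$ up to $\ell$, where pinning
becomes likely, gives (\ref{main}). This is not yet a proof, because the field
also changes the statistics of the clusters. For $q>2$ a surface segment of
length $\ell$ carries of order $h\ell\gg1$ open ghost bonds, and the change in
the free energy of the segment, even after the term linear in $h$ is removed, is
large. We shall bound the effect of the field on one cluster at a time, so that
this free energy never enters.

We first collect the zero-field estimates. We freely use the FKG inequality, the
spatial Markov property, and monotonicity in $h$ and in the boundary conditions
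\cite{grimmett}. Let $\phi_R^w$ be the zero-field measure on $B_R$ with the rim
wired together and the surface free. An \emph{arch} around $B_r$ is an open path
in $B_{2r}\setminus B_r$ that joins the surface on the left of $B_r$ to the
surface on its right. Two facts are known for $1\le q<4$ \cite{dst,dmt}.
\begin{itemize}
\item[(i)] Arches have probability at least $c>0$, uniformly in the scale and
the boundary conditions. So do open crossings of rectangles and open circuits in
annuli of fixed shape.
\item[(ii)] $b(R)\gtrsim(r/R)^{1-c}\,b(r)$ for $r\le R$. In particular
$b(2R)\asymp b(R)$ and $S(R)\asymp Rb(R)$.
\end{itemize}
Conditioning on the outermost arch shows that
\begin{equation}\label{mix}
\phi(E)\le\phi^w_{2r}(E)\lesssim\phi(E)
\quad\text{for increasing events $E$ depending on $B_r$.}
\end{equation}
The same holds for boxes in the bulk. The usual gluing construction \cite{dmt}
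then gives, for $x=(0,z)$,
\begin{align}
\phi^w_R(B_r\lr W_R)&\asymp b(R)/b(r) && (r\le R),\label{qm}\\
\phi^w_R(x\lr W_R)&\lesssim a(z)\,b(R) && (R\ge4z),\label{one}\\
G_0\big(x,(u,1)\big)&\asymp a(z)\,b(z+|u|)^2 .\label{two}
\end{align}
For the upper bounds one requires the necessary open paths in disjoint boxes and
annuli, wires each of these, and uses (\ref{mix}). For the lower bounds one
joins the paths by means of (i) and FKG. Summing (\ref{two}) gives
\begin{equation}\label{chi}
\chi_R(z)\asymp a(z)\sum_{r=z}^Rb(r)^2\qquad(R\ge4z).
\end{equation}
We also need, for $x,y\in B_n$ and $R\ge4n$,
\begin{equation}\label{pair}
\phi^w_R(x\lr W_R,\ y\lr W_R)\lesssim G_0(x,y)\,b(R)/b(n).
\end{equation}
Indeed, condition on the bonds outside $B_{4n}$ and use (\ref{qm}) and
(\ref{mix}). This bounds the left side by a constant times
$\phi(x\lr W_{2n},\,y\lr W_{2n})\,b(R)/b(n)$. Adding an arch around $B_n$
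connects $x$ to $y$, and by FKG it costs only a constant factor.

Next we compare $P_h$ with $\phi$. This step is carried out in a large finite
box, and the resulting bounds pass to the limit. Let $N(A)$ be the number of
surface sites in a set $A$, and let $N_R=N(C_x\cap B_R)$. Given the lattice
bonds, a cluster $A$ has weight $q$ if it is not pinned and $e^{hN(A)}-1$ if it
is. Its pinning probability is thus at least $(1-e^{-hN(A)})/q$, an increasing
function of the configuration. Since $P_h$ dominates $\phi$,
\begin{equation}\label{lower}
P_h(x\text{ pinned})\ge\frac1q\,\phi\big[1-e^{-hN_R}\big]
\quad\text{for every } R .
\end{equation}

For a bound in the other direction, fix a finite connected set $A\ni x$. Let $D$
be the event that all bonds leaving $A$, including its ghost bonds, are closed.
This event is decreasing, so $P_h(D)\le\phi(D)$. Given $D$, the bonds inside $A$
have the free zero-field distribution, whatever the value of $h$. Therefore
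\begin{align}
P_h(C_x=A,\text{ not pinned})&\le\phi(C_x=A),\label{unpinned}\\
P_h(C_x=A,\text{ pinned})&\le\frac{e^{hN(A)}-1}{q}\,\phi(C_x=A),\label{pinned}
\end{align}
where the second line follows from the first and the ratio of the two weights.

Large clusters are handled by wiring. Let $P^w_{h,R}$ be the measure on $B_R$ in
which the rim is wired to the ghost; it dominates $P_h$ in $B_R$. Let
$\mathcal A$ be the set of sites connected to the rim. Given $\mathcal A=A$, the
ghost bonds at $A$ are independently closed with probability $e^{-h}$. The
argument for (\ref{unpinned}) shows that the event that $\mathcal A=A$ and all
these bonds are closed has probability at most $\phi^w_R(\mathcal A=A)$. Summing
over $A$, we get
\begin{equation}\label{large}
P_h(x\lr W_R,\ y\lr W_R)\le
\phi^w_R\big[e^{hN(\mathcal A)};\ x,y\in\mathcal A\big].
\end{equation}

All these bounds involve only zero-field averages, which we now control by a
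moment estimate. The device of adding one site at a time is borrowed from
Bernoulli percolation \cite{nguyen}. Let $x,y\in B_R$, possibly equal, and
consider any of the following situations:
\begin{itemize}
\item $\mu=\phi$ and $F=\{x\lr y\}$;
\item $\mu=\phi$ and $F=\{x\lr y,\ x\lr W_r\}$ with $r\le R$;
\item $\mu=\phi_R^w$ and $F=\{x,y\in\mathcal A\}$. Here we set $r=R$ and count
connections through the wired rim, so that $N_R=N(\mathcal A)$ on $F$.
\end{itemize}
We claim that there is a constant $C_0$, depending only on $q$, such that
\begin{equation}\label{moments}
\mu\big[N_R^k;F\big]\le k!\,\big(C_0S(R)\big)^k\mu(F)
\qquad\text{for all } k\ge0 .
\end{equation}

To prove this, fix surface sites $v_1,\dots,v_k\in B_R$, and let $F_k$ be the
event that $F$ holds and every $v_i$ is connected to $x$. Mark the horizontal
coordinates of $x,y,v_1,\dots,v_k$, and also $\pm r$ if $F$ involves a rim. Let
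$v\in B_R$ be a further surface site, at horizontal distance $t$ from the
nearest mark. We show that
\begin{equation}\label{add}
\mu(F_k,\ v\lr x)\lesssim b(t)\,\mu(F_k),
\end{equation}
where $b(0)=1$ and the constant does not depend on $k$. This is trivial for
$t<6$. Otherwise let $\rho=\lfloor t/3\rfloor$, and let $B$ and $B'$ be the
translates of $B_\rho$ and $B_{2\rho}$ centered at $v$. The box $B'$ contains
none of the marked sites and does not meet $W_r$.

Let $F^*\supset F_k$ be the event that $F_k$ holds once all bonds of $B$ are
declared open. It is increasing and depends only on bonds outside $B$. If
$v\lr x$, then $v$ is connected to the rim of $B$. Conditioning on the outside
of $B$ and using (\ref{mix}) and (ii), we find
$\mu(F_k,\,v\lr x)\lesssim b(t)\,\mu(F^*)$. Now suppose that $F^*$ occurs
together with an arch around $B$. Any of the required paths that enters $B$
meets the arch before its first entry and after its last exit, so it can be
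rerouted along the arch. Hence $F_k$ occurs. By FKG and (i),
$\mu(F^*)\lesssim\mu(F_k)$, which proves (\ref{add}).

There are at most $k+4$ marks, so the sum of $b(t)$ over $v$ is at most
$2(k+4)(1+S(2R))\lesssim(k+1)S(R)$. Summing (\ref{add}) over $v$ and
$v_1,\dots,v_k$ gives $\mu[N_R^{k+1};F]\le C_0(k+1)S(R)\,\mu[N_R^k;F]$, and
(\ref{moments}) follows by induction.

We now fix $\varepsilon=1/(2C_0)$. Expanding the exponential and using
(\ref{moments}), we obtain
\begin{equation}\label{expmom}
\mu\big[N_R^{\,i}\,e^{hN_R};F\big]\lesssim S(R)^i\mu(F)
\qquad\text{for } R\le\ell,\quad i=0,1,2 .
\end{equation}
Note also that $\varepsilon/2<hS(\ell)\le\varepsilon$ whenever $\ell\ge1$, so
that $h\ell b(\ell)\asymp1$.

With these tools the profile is quickly found. Let $x=(0,z)$ and $4z\le\ell$.
Since $\phi[N_\ell]=\chi_\ell(z)$, inequality (\ref{lower}) gives
\begin{equation}\label{lo2}
m(z)\ge\frac hq\,\chi_\ell(z)-\frac{h^2}{2q}\,\phi[N_\ell^2]
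\ge\frac{3h}{4q}\,\chi_\ell(z).
\end{equation}
In the last step we wrote $\phi[N_\ell^2]=\sum_v\phi[N_\ell;\,x\lr v]$, summed
over the surface sites of $B_\ell$, and used (\ref{moments}) with $k=1$. For the
upper bound we apply (\ref{pinned}) to clusters that avoid $W_\ell$. To the
others we apply (\ref{large}) with $y=x$, followed by (\ref{expmom}) and
(\ref{one}). The result is
\begin{equation}\label{up2}
m(z)\le\frac hq\,\chi_\ell(z)
+\frac{h^2}{2q}\,\phi\big[N_\ell^2e^{hN_\ell}\big]+C\,a(z)\,b(\ell).
\end{equation}

To estimate the middle term, introduce the radii $r_j=\min(2^{j+2}z,\ell)$ for
$0\le j\le J$, where $J$ is the first index with $r_J=\ell$. We classify $C_x$
by the first rim $W_{r_j}$ that it fails to meet; then $N_\ell=N_{r_j}$.
\begin{itemize}
\item For $j=0$, write one factor $N_{r_0}$ as a sum over surface sites $v$ and
use (\ref{expmom}) with $F=\{x\lr v\}$. The contribution is
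$\lesssim S(r_0)\chi_{r_0}(z)\asymp a(z)z^2b(z)^3$.
\item For $j\ge1$, use (\ref{expmom}) with $F=\{x\lr W_{r_{j-1}}\}$, and then
(\ref{one}). The contribution is
$\lesssim S(r_j)^2a(z)b(r_j)\asymp a(z)r_j^2b(r_j)^3$.
\item Clusters that meet $W_\ell$ contribute $\lesssim a(z)\ell^2b(\ell)^3$ in
the same way.
\end{itemize}
Altogether,
\begin{equation}
\phi\big[N_\ell^2e^{hN_\ell}\big]\lesssim a(z)\sum_{r=z}^\ell r\,b(r)^3 .
\end{equation}
The last term of (\ref{up2}) is of no larger order than $h^2$ times this bound,
because $b(\ell)\asymp h^2\ell^2b(\ell)^3$. Together with the first inequality
in (\ref{lo2}), this proves (\ref{sharp}). Moreover,
$hrb(r)\le hS(\ell)\le\varepsilon$ for $r\le\ell$, so by (\ref{chi}) the right
side of (\ref{sharp}) is $\lesssim h\chi_\ell(z)$. Thus
$m(z)\asymp h\chi_\ell(z)$, which is the first line of (\ref{main}).

Now let $z>\ell/4$. A pinned site is connected to the surface. Wiring a box of
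radius about $z/2$ around it gives $m(z)\lesssim\pi(z)$. Conversely, the field
$h'=\varepsilon/S(4z)$ is smaller than $h$, and its crossover length is exactly
$4z$. Monotonicity in the field and the first line of (\ref{main}) give
$m(z)\gtrsim h'a(z)\,z\,b(z)^2\asymp\pi(z)$. This completes the proof of
(\ref{main}).

We turn to the correlation function. Let $x,y\in B_n$ with $4n\le\ell$, and put
$\Delta=P_h(x\lr y,\ x\text{ pinned})$. By (\ref{unpinned}), the first term of
(\ref{G}) is at most $G_0(x,y)$. It also equals $P_h(x\lr y)-\Delta$, which is
at least $G_0(x,y)-\Delta$. The covariance in (\ref{G}) is nonnegative by FKG.
To bound it from above, condition on a pinned cluster $C_x$ that does not
contain $y$. The rest of the system is then the same model with the sites of
$C_x$ removed, so $y$ is pinned with no more than its unconditional probability.
The covariance is therefore at most $\Delta$, and
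\begin{equation}
-\Delta\le G_h(x,y)-G_0(x,y)\le(q-1)\Delta .
\end{equation}
From (\ref{pinned}) and (\ref{large}),
\begin{equation}
\Delta\le\frac hq\,\phi\big[N_\ell e^{hN_\ell};\ x\lr y,\ x\nlr W_\ell\big]
+\phi^w_\ell\big[e^{hN(\mathcal A)};\ x,y\in\mathcal A\big].
\end{equation}
We classify the clusters as before, with $n$ in place of $z$, and use
(\ref{expmom}) and (\ref{pair}). Since $b(\ell)\asymp h\ell b(\ell)^2$, this
gives
\begin{equation}
\frac{\Delta}{G_0(x,y)}
\lesssim\frac{h}{b(n)}\sum_{j=0}^JS(r_j)\,b(r_j)+\frac{b(\ell)}{b(n)}
\lesssim\frac h{b(n)}\sum_{r=n}^\ell b(r)^2\asymp\frac{m(n)}{\pi(n)},
\end{equation}
which proves (\ref{corr}).

It remains to justify (\ref{exps}), for which we follow the standard scheme
\cite{sw}. Reference \cite{fk} proves two statements for $1\le q<4$. The
interface separating a wired and a free arc of a Jordan domain converges to the
Schramm--Loewner evolution ${\rm SLE}_{4/g}$. The nested cluster boundaries in
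the plane converge to the whole-plane conformal loop ensemble ${\rm CLE}_{4/g}$.
Fix a large number $L$.

Under $\phi^w_{Ln}$, the interface between the rim and the free surface enters
$B_n$ precisely when $B_n\lr W_{Ln}$, up to one lattice spacing. An
${\rm SLE}_{4/g}$ curve comes within a small distance $s$ of a given smooth
boundary point, other than its endpoints, with probability $\asymp s^{2g-1}$
\cite{ak}. By (\ref{qm}), $b(Ln)/b(n)\asymp L^{-x_s}$ for all sufficiently large
$n$, with constants independent of $L$.

In the plane, consider the event that no loop surrounding the origin has its
distance from the origin between $n$ and $Ln$. It forces an open or a dual-open
crossing of the corresponding annulus. Conversely, it is implied by an open
crossing joined to open circuits just inside and just outside the annulus. By
self-duality and gluing, its probability is $\asymp\pi(Ln)/\pi(n)$. In the
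whole-plane ensemble \cite{mww}, the logarithms of the conformal radii of these
loops form a stationary renewal process, whose steps exceed $t$ with probability
$\asymp e^{-x_bt}$ \cite{ssw}. Conformal radius and distance agree within a
factor of four, so $\pi(Ln)/\pi(n)\asymp L^{-x_b}$ for all sufficiently large
$n$, again uniformly in $L$. Multiplying the two estimates over successive
scales, with $L$ large in terms of $\delta$, gives (\ref{exps}).

The crossover from the ordinary to the normal transition can now be described in
full. The exponent $\kappa=1-3g/2+3/(8g)$ changes sign at $g=(2+\sqrt{13})/6$,
that is at $q_0\simeq3.83$. For $q<q_0$ and small $h$, the profile rises to a
maximum of order $\pi(\ell)$ at $z\asymp\ell$, and then decays as
$z^{-x_b+o(1)}$. For percolation, $q=1$, the rise is
$m=h^{1/2+o(1)}z^{11/48+o(1)}$. For $q_0<q<4$ the response is linear but
$\kappa<0$, and the maximum stays within a bounded distance of the surface.
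Growth of order is therefore not a general consequence of critical fluctuations.

For the three-state model, $\kappa=1/5$, $\omega=1/3$ and $\ell=h^{-3+o(1)}$.
The surface magnetization is of order $h$, while the maximum of the profile is
$h^{2/5+o(1)}$. The zero-field correlation of two surface spins decays as
$r^{-4/3+o(1)}$, so it falls below $m(1)^2$ already at $r=h^{-3/2+o(1)}$. By
(\ref{corr}), however, the truncated correlation keeps its zero-field value up
to a relative error $O((r/\ell)^{1/3-\delta})$. In the wide range
$h^{-3/2}\ll r\ll h^{-3}$, long-range order thus dominates the full correlation
function while the fluctuations are those of the ordinary transition. This is
the mechanism proposed in Ref.~\cite{rc} for the experiment.

To summarize, we have determined the profile induced by a surface field, up to
constants, in all critical planar Potts and random-cluster models with
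$1\le q<4$. The linear law (\ref{law}) holds precisely for $q>2$, and
(\ref{three}) gives its replacement otherwise. The results are restricted to two
dimensions and to the critical temperature. They exclude $q=4$, where (i) is
expected to fail, and they do not show that $m(z)/\pi(z)$ converges to a scaling
function. The comparison inequalities (\ref{lower})--(\ref{large}) hold in any
dimension, so an extension to three dimensions would require new estimates at
zero field only.

\end{document}
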